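\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}

\title{A short proof of well-posedness for elliptic Neumann problems\\ with irregular data and domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alvino, Cianchi, Maz'ya and Mercaldo proved existence, uniqueness and continuous dependence for nonlinear Neumann problems under an integral condition on the isocapacitary function of the domain. We derive these results from a single inequality for pairs of solutions, obtained by testing the equations with truncations and summing a geometric series. An example shows that, for data in $L^\infty$, the existence statement requires a small correction to the original definition of solution.
\end{abstract}

\section{Introduction and main results}\label{sec1}

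We consider the Neumann problem
\begin{equation}\label{problem}
\begin{cases}
-\operatorname{div}(a(x,\nabla u))=f & \text{in }\Omega,\\
a(x,\nabla u)\cdot{\bf n}=0 & \text{on }\partial\Omega,
\end{cases}
\end{equation}
in a connected open set $\Omega\subset\R^n$, $n\ge2$, with $|\Omega|<\infty$. The datum $f$ lies in $L^q(\Omega)$, $1\le q\le\infty$, and has mean zero. We fix $p\in(1,\infty)$ and denote conjugate exponents by a prime. The Carath\'eodory function $a:\Omega\times\R^n\to\R^n$ satisfies
\begin{gather}
a(x,\xi)\cdot\xi\ge|\xi|^p,\label{coer}\\
|a(x,\xi)|\le C(|\xi|^{p-1}+h(x)),\label{growth}\\
D(x,\xi,\eta):=[a(x,\xi)-a(x,\eta)]\cdot(\xi-\eta)>0\quad\text{if }\xi\ne\eta,\label{mon}
\end{gather}
for a.e.\ $x$ and all $\xi,\eta\in\R^n$, where $0\le h\in L^{p'}(\Omega)$.

If $q$ is small or $\Omega$ is irregular, a solution of finite energy need not exist. One then looks for an \emph{approximable solution}, that is, a distributional solution which is a limit of solutions with regular data (see Subsection~\ref{solutions}). For nonlinear Dirichlet problems, this and related notions were developed in \cite{BG1,BG2,BBGGPV,DallA,DMOP}. For Neumann problems the shape of $\Omega$ matters. Cianchi and Maz'ya \cite{CM1} obtained a priori estimates in terms of the isocapacitary function $\nu_p$ of $\Omega$, whose definition is recalled in Subsection~\ref{capacity}. Set
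\begin{equation}\label{K}
K_q=
\begin{cases}
\displaystyle\bigg(\int_0^{|\Omega|/2}\Big(\frac{s}{\nu_p(s)}\Big)^{q'/p}ds\bigg)^{1/q'} & \text{if }1<q\le\infty,\\[12pt]
\displaystyle\int_0^{|\Omega|/2}\Big(\frac{s}{\nu_p(s)}\Big)^{1/p}\frac{ds}{s} & \text{if }q=1.
\end{cases}
\end{equation}
Our aim is a short proof of the two main theorems of Alvino, Cianchi, Maz'ya and Mercaldo \cite[Theorems 1.1 and 1.2]{ACMM}.

\begin{theorem}\label{main}
Assume \eqref{coer}--\eqref{mon}, and let $q\in[1,\infty]$ be such that $K_q<\infty$. For every $f\in L^q(\Omega)$ with mean zero, problem \eqref{problem} has an approximable solution, and any two such solutions differ by a constant.
\end{theorem}

\begin{theorem}\label{dependence}
Let $r=\max\{p,2\}$. Besides the hypotheses of Theorem~\ref{main}, assume that, for some $c_0>0$,
\begin{equation}\label{strong}
D(x,\xi,\eta)\ge c_0\,\frac{|\xi-\eta|^r}{(|\xi|+|\eta|)^{r-p}}
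\qquad\text{for a.e.\ $x$ and all $\xi\ne\eta$.}
\end{equation}
If $u$ and $v$ are approximable solutions with data $f,g\in L^q(\Omega)$, then
\begin{equation}\label{dep}
\|\nabla u-\nabla v\|_{L^{p-1}(\Omega)}\le C\|f-g\|_{L^q(\Omega)}^{\frac1r}
\big(\|f\|_{L^q(\Omega)}+\|g\|_{L^q(\Omega)}\big)^{\frac1{p-1}-\frac1r},
\end{equation}
where $C$ depends only on $p$, $q$, $K_q$ and $c_0$.
\end{theorem}

For $q<\infty$ our definition of solution is exactly that of \cite{ACMM}. For $q=\infty$, that paper requires the regular data to converge to $f$ in the norm of $L^\infty(\Omega)$, whereas we also admit bounded sequences converging in $L^1(\Omega)$. The change is necessary: Section~\ref{sec5} exhibits a domain with $K_\infty<\infty$ and a bounded $f$ which is not a uniform limit of regular data. Nothing is lost by it. Uniqueness and \eqref{dep} are proved in the larger class of solutions. Moreover, our construction starts from an arbitrary approximating sequence, so it gives a solution in the original sense whenever $f$ is a uniform limit of regular data.

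The proof of Theorem~\ref{main} in \cite{ACMM} starts from the estimates of \cite{CM1}. A pointwise bound for the rearrangement of $|\nabla u|$ is obtained by the coarea formula \cite[Theorem 3.3]{ACMM}. Uniform integrability of $|\nabla u|^{p-1}$ is then deduced from several weighted Hardy inequalities, with cases depending on $p$ and $q$ \cite[Lemma 3.10]{ACMM}. Theorem~\ref{dependence} needs a further estimate, with different test functions for $q=1$ and $q>1$ \cite[Theorem 4.1]{ACMM}. Later work treats lower order terms in Lipschitz domains \cite{BGM1,BGM2}, and Orlicz growth under isoperimetric assumptions \cite{CM2}. We know of no other proof under the sole condition $K_q<\infty$.

Here all of these estimates are replaced by the inequality
\[
\int_\Omega D(x,\nabla u,\nabla v)^{1/p'}dx\le c(p)\,\|f-g\|_X^{1/p'}\big(\|f\|_X+\|g\|_X\big)^{1/p},
\]
where $\|\cdot\|_X$ is an explicit norm, dominated by that of $L^q(\Omega)$ when $K_q<\infty$. Its proof takes a page and is the same for all $p$ and $q$. The choice $g=0$ gives the a priori bound. Two terms of an approximating sequence give convergence in measure of the gradients, and also uniform integrability. The choice $f=g$ gives uniqueness of the gradient, and H\"older's inequality gives \eqref{dep}. Only textbook results are used, and none from \cite{ACMM} or \cite{CM1}. We do not recover the pointwise rearrangement bounds of those papers.

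Several devices are borrowed. Combining capacities with a discrete sequence of truncations is Maz'ya's method \cite{Ma}. Integrating a power of $D$ smaller than one is a familiar way to prove convergence of gradients; see \cite{BM,Bo}. Steps 1 and 2 of Subsection~\ref{proof} are the standard compactness arguments of \cite{BG2,BBGGPV}, also found in \cite{ACMM,BGM1}. The cut-off in Step 4 comes from the theory of renormalized solutions \cite{DMOP}.

Section~\ref{sec2} contains the definitions. The basic inequality and Theorem~\ref{main} are proved in Section~\ref{sec3}, and Theorem~\ref{dependence} in Section~\ref{sec4}. The example in Section~\ref{sec5} plays no part in the proofs.

\section{Background and preliminaries}\label{sec2}

In Sections \ref{sec2}--\ref{sec4} the hypotheses of Theorem~\ref{main} are in force. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$.

\subsection{Spaces of Sobolev type}

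Let $T_t(s)=\max\{-t,\min\{s,t\}\}$. Suppose that $u$ is measurable and finite a.e., and that $T_t(u)\in W^{1,1}_{\rm loc}(\Omega)$ for all $t>0$. Its generalized gradient $\nabla u$ is the measurable field determined by
\[
\nabla T_t(u)=\chi_{\{|u|<t\}}\nabla u\quad\text{a.e., for every }t>0;
\]
see \cite[Lemma 2.1]{BBGGPV}. It is unchanged if a constant is added to $u$. The class $V^{1,p-1}(\Omega)$ consists of those $u$ for which $|\nabla u|^{p-1}$ is integrable.

Fix a ball $B\Subset\Omega$. The energy space is
\[
V^{1,p}(\Omega)=\{u\in W^{1,p}_{\rm loc}(\Omega):|\nabla u|\in L^p(\Omega)\},
\]
with norm $\|u\|_{L^p(B)}+\|\nabla u\|_p$. Truncations of its elements belong to $W^{1,p}(\Omega)$. Since $\Omega$ is connected, the Poincar\'e inequality on smooth subdomains gives
\begin{equation}\label{poincare}
\|u-u_B\|_{L^p(\Omega')}\le C(\Omega')\|\nabla u\|_p\qquad\text{for }\Omega'\Subset\Omega,
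\end{equation}
where $u_B$ is the mean of $u$ over $B$. We shall often use that the gradient of a Sobolev function vanishes a.e.\ on each set where the function is constant.

\subsection{Solutions}\label{solutions}

A \emph{regular datum} is a function $f\in L^q(\Omega)$ with mean zero such that $\Phi\mapsto\int_\Omega f\Phi\,dx$ is a bounded functional on $V^{1,p}(\Omega)$. A \emph{weak solution} with such a datum is a function $u\in V^{1,p}(\Omega)$ satisfying
\begin{equation}\label{weak}
\int_\Omega a(x,\nabla u)\cdot\nabla\Phi\,dx=\int_\Omega f\Phi\,dx
\end{equation}
for all $\Phi\in V^{1,p}(\Omega)$.

Weak solutions exist by the Browder--Minty theorem: a continuous, monotone and coercive map from a separable reflexive real Banach space to its dual is onto \cite[Theorem 26.A]{Ze}. Indeed, by \eqref{poincare}, the map $u\mapsto\nabla u$ identifies $\{u\in V^{1,p}(\Omega):u_B=0\}$ with a closed subspace of $L^p(\Omega;\R^n)$. On this space the left-hand side of \eqref{weak} defines an operator which is coercive, continuous and monotone, by \eqref{coer}, \eqref{growth} and \eqref{mon} respectively. Constants may be added to $\Phi$ because $f$ has mean zero.

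An \emph{approximating sequence} for $f$ is a sequence of regular data $f_k$ which converges to $f$ in $L^q(\Omega)$ if $q<\infty$, and which is bounded in $L^\infty(\Omega)$ and converges to $f$ in $L^1(\Omega)$ if $q=\infty$. Every $f\in L^q(\Omega)$ with mean zero has one, for instance
\[
f_k=f\chi_{A_k}-\frac{\chi_B}{|B|}\int_{A_k}f\,dx,\qquad
A_k=\{x\in\Omega:|f(x)|+|x|\le k,\ \operatorname{dist}(x,\partial\Omega)\ge1/k\}.
\]
These functions are bounded, have compact support and mean zero, and hence are regular by \eqref{poincare}.

An \emph{approximable solution} of \eqref{problem} is a function $u\in V^{1,p-1}(\Omega)$ such that:
\begin{itemize}
\item[(i)] identity \eqref{weak} holds for all $\Phi\in W^{1,\infty}(\Omega)$;
\item[(ii)] $u$ is the a.e.\ limit of weak solutions $u_k$ whose data $f_k$ form an approximating sequence for $f$.
\end{itemize}

\subsection{Capacity and a norm for the data}\label{capacity}

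For measurable sets $E\subset G\subset\Omega$, the capacity $C_p(E,G)$ is the infimum of $\int_\Omega|\nabla\phi|^pdx$ over all $\phi\in W^{1,p}(\Omega)$ whose quasicontinuous representative satisfies $\phi\ge1$ quasi everywhere in $E$ and $\phi\le0$ quasi everywhere in $\Omega\setminus G$. The isocapacitary function is
\[
\nu_p(s)=\inf\{C_p(E,G):|E|\ge s,\ |G|\le|\Omega|/2\},\qquad 0<s<|\Omega|/2.
\]
It is finite and non-decreasing, and therefore positive, since $K_q<\infty$. Passing to its left-continuous representative, as in \cite{ACMM}, does not change $K_q$.

We call $u$ \emph{centered} if both $\{u>0\}$ and $\{u<0\}$ have measure at most $|\Omega|/2$. Subtracting a median makes any a.e.\ finite function centered. If $u$ is centered, $t>0$ and $T_t(u)\in W^{1,p}(\Omega)$, then
\begin{equation}\label{isocap}
t^p\nu_p(s)\le\int_\Omega|\nabla T_t(u)|^pdx
\qquad\text{whenever }|\{u\ge t\}|\ge s\text{ or }|\{u\le-t\}|\ge s.
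\end{equation}
To see this, take $\phi=\pm T_t(u)/t$, $E=\{\phi\ge1\}$ and $G=\{\phi>0\}$.

For $f\in L^1(\Omega)$ and $0<s\le|\Omega|$, let
\[
f^{**}(s)=\frac1s\sup_{|G|\le s}\int_G|f|\,dx.
\]
This is the average over $(0,s)$ of the decreasing rearrangement of $f$. It is thus non-increasing, and the classical Hardy inequality reads $\|f^{**}\|_{L^q(0,|\Omega|)}\le q'\|f\|_q$ for $1<q\le\infty$; see \cite[Chapters 2 and 3]{BS}. Define
\[
\|f\|_X=\int_0^{|\Omega|/2}\Big(\frac{s}{\nu_p(s)}\Big)^{1/p}f^{**}(s)\,ds.
\]
This functional is homogeneous and subadditive, and depends only on $|f|$. H\"older's and Hardy's inequalities if $q>1$, and the bound $f^{**}(s)\le\|f\|_1/s$ if $q=1$, give
\begin{equation}\label{embedding}
\|f\|_X\le c(q)K_q\|f\|_q.
\end{equation}
Every approximating sequence satisfies
\begin{equation}\label{Xconv}
\|f_k-f\|_X\to0.
\end{equation}
For $q<\infty$ this follows from \eqref{embedding}. For $q=\infty$ it follows by dominated convergence, since $(f_k-f)^{**}(s)\le\min\{\|f_k-f\|_\infty,\|f_k-f\|_1/s\}$.

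\section{Strictly monotone operators}\label{sec3}

\subsection{An a priori estimate for pairs of solutions}

\begin{theorem}\label{pair}
If $u$ and $v$ are weak solutions with regular data $f$ and $g$, then
\begin{equation}\label{key}
\int_\Omega D(x,\nabla u,\nabla v)^{1/p'}dx\le c(p)\,\|f-g\|_X^{1/p'}\big(\|f\|_X+\|g\|_X\big)^{1/p}.
\end{equation}
In particular,
\begin{equation}\label{apriori}
\int_\Omega|\nabla u|^{p-1}dx\le c(p)\|f\|_X.
\end{equation}
\end{theorem}

\begin{proof}
We may assume that $u$ and $v$ are centered. Write $D$ for $D(x,\nabla u,\nabla v)$. Fix $\kappa>0$ and set
\[
z=\max\{|u|,|v|\},\qquad H=|f|+|g|+2\kappa|f-g|,\qquad e(t)=\int_\Omega H\min\{z,t\}\,dx.
\]
Test the two equations with $T_t(u)$ and $T_t(v)$ respectively, and their difference with $T_{2t}(u-v)$. The first two test functions are bounded in modulus by $\min\{z,t\}$, and the third by $2\min\{z,t\}$. Hence \eqref{coer} and \eqref{mon} give, for $t\ge0$,
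\begin{equation}\label{tests}
\int_\Omega|\nabla T_t(u)|^pdx\le e(t),\qquad
\int_\Omega|\nabla T_t(v)|^pdx\le e(t),\qquad
\int_{\{z\le t\}}\kappa D\,dx\le e(t).
\end{equation}

For $j=0,1,\dots$ define
\[
s_j=2^{-j}|\Omega|,\qquad t_j=\min\{t\ge0:|\{z>t\}|\le s_j\},\qquad G_j=\{z>t_j\},\qquad e_j=e(t_j).
\]
The sequences $t_j$ and $e_j$ are non-decreasing, $t_0=e_0=0$, and
\[
|G_j|\le s_j\le|\{z\ge t_j\}|.
\]
In particular, one of the four functions $\pm u$, $\pm v$ is at least $t_{j+1}$ on a set of measure at least $s_{j+1}/4=s_j/8$. By \eqref{isocap} and \eqref{tests},
\[
t_{j+1}^p\,\nu_p(s_j/8)\le e_{j+1}.
\]
Since $\min\{z,t_{j+1}\}\le\min\{z,t_j\}+t_{j+1}\chi_{G_j}$, it follows that
\[
e_{j+1}\le e_j+t_{j+1}\int_{G_j}H\,dx\le e_j+e_{j+1}^{1/p}\,b_j,
\qquad\text{where }\ b_j=\frac{s_jH^{**}(s_j)}{\nu_p(s_j/8)^{1/p}}.
\]
Dividing by $e_{j+1}^{1/p}$ and using $e_j\le e_{j+1}$, we get $e_{j+1}^{1/p'}\le e_j^{1/p'}+b_j$. This is also true if $e_{j+1}=0$. Therefore
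\begin{equation}\label{recursion}
e_{j+1}^{1/p'}\le b_0+\dots+b_j.
\end{equation}

We have $D=0$ a.e.\ on $\{z=0\}$, and the sets $G_j\setminus G_{j+1}$ cover $\{z>0\}$ up to a null set. The $j$-th of these sets has measure at most $s_j$ and lies in $\{z\le t_{j+1}\}$. H\"older's inequality on each of them, together with \eqref{tests} and \eqref{recursion}, yields
\[
\int_\Omega(\kappa D)^{1/p'}dx
\le\sum_{j\ge0}s_j^{1/p}e_{j+1}^{1/p'}
\le\sum_{i\ge0}b_i\sum_{j\ge i}s_j^{1/p}
=\frac1{1-2^{-1/p}}\sum_{i\ge0}s_i^{1/p}b_i.
\]
By the monotonicity of $\nu_p$ and $H^{**}$,
\[
s_i^{1/p}b_i\le16^{1+1/p}\int_{s_i/16}^{s_i/8}\Big(\frac{s}{\nu_p(s)}\Big)^{1/p}H^{**}(s)\,ds.
\]
The intervals of integration do not overlap, so
\[
\kappa^{1/p'}\int_\Omega D^{1/p'}dx\le c(p)\|H\|_X\le c(p)\big(\|f\|_X+\|g\|_X+2\kappa\|f-g\|_X\big).
\]
Choose $\kappa=(\|f\|_X+\|g\|_X)/\|f-g\|_X$, or let $\kappa\to\infty$ if the denominator vanishes. This proves \eqref{key}.

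Finally, \eqref{coer} gives $a(x,\tau\xi)\cdot\xi\ge0$ for all $\tau>0$ and all $\xi$. Letting $\tau\to0$ shows that $a(x,0)=0$. We may thus take $v=g=0$, in which case $D\ge|\nabla u|^p$ and \eqref{apriori} follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proof}

Let $\{f_k\}$ be any approximating sequence for $f$, and let $u_k$ be centered weak solutions with data $f_k$. Subsequences are not relabeled.

\medskip\noindent
{\bf Step 1.} \emph{A subsequence of $\{u_k\}$ converges a.e.\ to an a.e.\ finite function $u$. For every $t>0$, $T_t(u_k)\rightharpoonup T_t(u)$ weakly in $W^{1,p}(\Omega)$, and}
\begin{equation}\label{energy}
\int_\Omega|\nabla T_t(u)|^pdx\le t\|f\|_1.
\end{equation}

Testing with $T_t(u_k)$ gives $\int_\Omega|\nabla T_t(u_k)|^pdx\le t\|f_k\|_1$, so $\{T_t(u_k)\}$ is bounded in $W^{1,p}(\Omega)$. By Rellich's theorem on balls and a diagonal argument, we may assume that $T_t(u_k)$ converges a.e.\ for every integer $t\ge1$. Then $u_k$ converges a.e.\ to some $u:\Omega\to[-\infty,\infty]$. The weak convergence follows from boundedness, and \eqref{energy} from lower semicontinuity.

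By Fatou's lemma, $u$ is centered. If $u$ were infinite on a set of positive measure, \eqref{isocap} and \eqref{energy} would give $t^p\nu_p(s)\le t\|f\|_1$ for some $s>0$ and all $t>0$. This is impossible, since $p>1$.

\medskip\noindent
{\bf Step 2.} \emph{Along a further subsequence, $\nabla u_k\to\nabla u$ a.e., and $u\in V^{1,p-1}(\Omega)$.}

Set $D_{km}=D(x,\nabla u_k,\nabla u_m)$. By Theorem~\ref{pair} and \eqref{Xconv},
\begin{equation}\label{cauchy}
M:=\sup_k\int_\Omega|\nabla u_k|^{p-1}dx<\infty,\qquad
\lim_{k,m\to\infty}\int_\Omega D_{km}^{1/p'}dx=0.
\end{equation}
Given $0<\varepsilon<R$, let $\ell(x)$ be the minimum of $D(x,\xi,\eta)$ over the compact set $\{|\xi|\le R,\ |\eta|\le R,\ |\xi-\eta|\ge\varepsilon\}$. The function $\ell$ is measurable, and is positive a.e.\ by \eqref{mon}. For every $\delta>0$,
\[
|\{|\nabla u_k-\nabla u_m|\ge\varepsilon\}|\le2MR^{1-p}+|\{\ell<\delta\}|+|\{D_{km}\ge\delta\}|.
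\]
Let $k,m\to\infty$, then $\delta\to0$, and then $R\to\infty$. We find that $\{\nabla u_k\}$ is Cauchy in measure, so a subsequence converges a.e.\ to a field $Z$.

On $\{|u|<t\}$, the gradients $\nabla T_t(u_k)$ converge a.e.\ to $Z$ and weakly to $\nabla T_t(u)$, so these two limits agree there. Since $t$ is arbitrary, $Z=\nabla u$. By Fatou's lemma, $\int_\Omega|\nabla u|^{p-1}dx\le M$.

\medskip\noindent
{\bf Step 3.} \emph{The function $u$ is an approximable solution.}

By \eqref{coer}, \eqref{growth} and Young's inequality,
\[
|\xi|^p\le D(x,\xi,\eta)+a(x,\xi)\cdot\eta+a(x,\eta)\cdot\xi
\le D(x,\xi,\eta)+\tfrac12|\xi|^p+C\big(|\eta|^p+h(x)^{p'}\big).
\]
Absorb $\frac12|\xi|^p$ and raise to the power $1/p'$. For every measurable $F\subset\Omega$ we obtain
\[
\int_F|\nabla u_k|^{p-1}dx\le C\int_\Omega D_{km}^{1/p'}dx+C\int_F\big(|\nabla u_m|^{p-1}+h\big)dx.
\]
By \eqref{cauchy}, we can fix $m$ so that the first term on the right is as small as we please for all $k\ge m$. The second term tends to zero with $|F|$, and so does the left-hand side for each of the finitely many $k<m$. Thus $\{|\nabla u_k|^{p-1}\}$ is uniformly integrable.

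By \eqref{growth}, Step 2 and Vitali's theorem, $a(x,\nabla u_k)\to a(x,\nabla u)$ in $L^1(\Omega;\R^n)$. Since $f_k\to f$ in $L^1(\Omega)$, identity \eqref{weak} passes to the limit for every $\Phi\in W^{1,\infty}(\Omega)$. This is property (i), and (ii) holds by Step 1.

\medskip\noindent
{\bf Step 4.} \emph{Estimates \eqref{key} and \eqref{apriori} hold for all approximable solutions. Two such solutions with the same datum differ by a constant.}

Now let $u$ be any approximable solution with datum $f$, and let $u_k$ be as in (ii). Choose constants $c_k$ such that $u_k-c_k$ is centered. By Step 1, a subsequence of $u_k-c_k$ has a finite limit a.e. Since $u_k\to u$ a.e., the $c_k$ converge along this subsequence to some $c\in\R$, and the limit is $u-c$. Hence $u-c$ satisfies \eqref{energy} and, by Step 2, $\nabla u_k\to\nabla u$ a.e.\ along a subsequence. The same applies to an approximable solution $v$ with datum $g$. Fatou's lemma and \eqref{Xconv} then extend \eqref{key} and \eqref{apriori} to $u$ and $v$.

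If $f=g$, then \eqref{key} and \eqref{mon} give $\nabla u=\nabla v$ a.e. These are only generalized gradients, so a cut-off is needed to conclude. After subtracting constants, both $u$ and $v$ satisfy \eqref{energy}. Consider the bounded $W^{1,p}(\Omega)$ functions
\[
\theta_t=\Big(1-\frac{|T_t(u)|}t\Big)\Big(1-\frac{|T_t(v)|}t\Big),\qquad
w_t=\theta_t\arctan\big(T_t(u)-T_t(v)\big).
\]
Where $\theta_t\ne0$ we have $|u|<t$ and $|v|<t$, so that $\nabla T_t(u)=\nabla T_t(v)$ a.e.\ there. The product rule and \eqref{energy} therefore give
\[
\|\nabla w_t\|_p\le\frac\pi2\|\nabla\theta_t\|_p\le\frac\pi t\big(t\|f\|_1\big)^{1/p}\longrightarrow0\qquad\text{as }t\to\infty.
\]
On the other hand, $w_t\to\arctan(u-v)$ in $L^1(\Omega)$ by dominated convergence. Thus $\arctan(u-v)$ has zero distributional gradient. As $\Omega$ is connected, $u-v$ is constant. \qed

\section{Strongly monotone operators}\label{sec4}

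\begin{proof}[Proof of Theorem \ref{dependence}]
Write $D=D(x,\nabla u,\nabla v)$ and $N=\|f\|_X+\|g\|_X$. By \eqref{strong},
\[
|\nabla u-\nabla v|^{p-1}\le c_0^{-\frac{p-1}r}\big(D^{1/p'}\big)^{\frac pr}\big((|\nabla u|+|\nabla v|)^{p-1}\big)^{1-\frac pr},
\]
where the last factor is absent if $r=p$. By Step 4, we may use \eqref{key} and \eqref{apriori} for $u$ and $v$. H\"older's inequality then gives
\[
\int_\Omega|\nabla u-\nabla v|^{p-1}dx
\le C\big(\|f-g\|_X^{1/p'}N^{1/p}\big)^{\frac pr}N^{1-\frac pr}
=C\|f-g\|_X^{\frac{p-1}r}N^{1-\frac{p-1}r},
\]
with $C=C(p,c_0)$. Raising to the power $1/(p-1)$ and applying \eqref{embedding} yields \eqref{dep}.
\end{proof}

\section{An example}\label{sec5}

For $q=\infty$, the existence proof in \cite{ACMM} takes $f_k=f$. This is legitimate if $V^{1,p}(\Omega)$ embeds into $L^1(\Omega)$, and the embedding is justified there by the condition $K_1<\infty$. We show that, if only $K_\infty<\infty$, there may be no regular data at all near $f$ in $L^\infty(\Omega)$.

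Let $n=p=2$ and
\[
\Omega=\{(x,y):x>1,\ 0<y<x^{-5/2}\},
\]
so that $|\Omega\cap\{x>\rho\}|=\frac23\rho^{-3/2}$ for $\rho\ge1$. We claim that
\begin{equation}\label{funnel}
\nu_2(s)\ge c\,s^{7/3}
\end{equation}
for some $c>0$. It follows that $K_\infty\le C\int_0^{1/3}s^{-2/3}ds<\infty$.

Estimates of this kind are known (see \cite{Ma} and \cite[Example 5]{ACMM}), but we include a proof. Let $\phi$ be admissible for $C_2(E,G)$, where $|E|\ge s$ and $|G|\le1/3$. We may assume that $\phi\ge0$. Put $I=\int_\Omega|\nabla\phi|^2$ and $U(x,\eta)=\phi(x,\eta x^{-5/2})$. By the chain rule,
\[
\int_1^\infty\!\!\int_0^1|\nabla U|^2x^{-5/2}\,d\eta\,dx\le CI.
\]
The function $U$ vanishes on a subset of $(1,4)\times(0,1)$ of measure at least $\frac13-\frac1{12}$. The Poincar\'e and trace inequalities in this rectangle give $\int_0^1U(1,\eta)^2d\eta\le CI$. Integrating $\partial_xU$ from $1$ to $x$ and using the Cauchy--Schwarz inequality, we get $\int_0^1U(x,\eta)^2d\eta\le Cx^{7/2}I$. Choose $\rho$ with $\frac23\rho^{-3/2}=s/2$. Then
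\[
\frac s2\le|E\cap\{x<\rho\}|\le\int_1^\rho\!\!\int_0^1U^2x^{-5/2}\,d\eta\,dx\le C\rho^2I\le C's^{-4/3}I,
\]
which proves \eqref{funnel}.

Now let $R=2^{2/3}$ and $f=\operatorname{sign}(x-R)$, a bounded function with mean zero. The function $\Phi=(x-R)_+^{3/2}$ belongs to $V^{1,2}(\Omega)$ but not to $L^1(\Omega)$. If $\|g-f\|_\infty\le\frac12$, then
\[
\int_\Omega g\,T_t(\Phi)\ge\frac12\int_\Omega T_t(\Phi)\longrightarrow\infty\qquad\text{as }t\to\infty,
\]
while $T_t(\Phi)$ stays bounded in $V^{1,2}(\Omega)$. So $g$ is not a regular datum. If uniform convergence of the data were required in (ii), problem \eqref{problem} would therefore have no approximable solution for this $f$, even for the Laplacian. With the definition of Subsection~\ref{solutions}, Theorem~\ref{main} provides one.

\begin{thebibliography}{99}

\bibitem{ACMM} A. Alvino, A. Cianchi, V. G. Maz'ya and A. Mercaldo, Well-posed elliptic Neumann problems involving irregular data and domains, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 27} (2010), 1017--1054. Our references are to the version arXiv:0906.1470.

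\bibitem{BBGGPV} P. B\'enilan, L. Boccardo, T. Gallou\"et, R. Gariepy, M. Pierre and J. L. V\'azquez, An $L^1$-theory of existence and uniqueness of solutions of nonlinear elliptic equations, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} {\bf 22} (1995), 241--273.

\bibitem{BS} C. Bennett and R. Sharpley, \emph{Interpolation of Operators}, Academic Press, Boston, 1988.

\bibitem{BGM1} M. F. Betta, O. Guib\'e and A. Mercaldo, Neumann problems for nonlinear elliptic equations with $L^1$ data, arXiv:1410.0660.

\bibitem{BGM2} M. F. Betta, O. Guib\'e and A. Mercaldo, Uniqueness for Neumann problems for nonlinear elliptic equations, arXiv:1712.03013.

\bibitem{Bo} L. Boccardo, Some nonlinear Dirichlet problems in $L^1$ involving lower order terms in divergence form, in \emph{Progress in Elliptic and Parabolic Partial Differential Equations}, Pitman Res. Notes Math. Ser. 350, Longman, Harlow, 1996, 43--57.

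\bibitem{BG1} L. Boccardo and T. Gallou\"et, Non-linear elliptic and parabolic equations involving measure data, \emph{J. Funct. Anal.} {\bf 87} (1989), 149--169.

\bibitem{BG2} L. Boccardo and T. Gallou\"et, Nonlinear elliptic equations with right hand side measures, \emph{Comm. Partial Differential Equations} {\bf 17} (1992), 641--655.

\bibitem{BM} L. Boccardo and F. Murat, Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations, \emph{Nonlinear Anal.} {\bf 19} (1992), 581--597.

\bibitem{CM1} A. Cianchi and V. G. Maz'ya, Neumann problems and isocapacitary inequalities, \emph{J. Math. Pures Appl.} {\bf 89} (2008), 71--105.

\bibitem{CM2} A. Cianchi and V. G. Maz'ya, Quasilinear elliptic problems with general growth and merely integrable, or measure, data, arXiv:1708.07432.

\bibitem{DallA} A. Dall'Aglio, Approximated solutions of equations with $L^1$ data. Application to the $H$-convergence of quasi-linear parabolic equations, \emph{Ann. Mat. Pura Appl.} {\bf 170} (1996), 207--240.

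\bibitem{DMOP} G. Dal Maso, F. Murat, L. Orsina and A. Prignet, Renormalized solutions of elliptic equations with general measure data, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} {\bf 28} (1999), 741--808.

\bibitem{Ma} V. G. Maz'ya, \emph{Sobolev Spaces}, Springer, Berlin, 1985.

\bibitem{Ze} E. Zeidler, \emph{Nonlinear Functional Analysis and its Applications II/B: Nonlinear Monotone Operators}, Springer, New York, 1990.

\end{thebibliography}

\end{document}
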